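\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dn}{\partial_{\mathbf n}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Logarithmic decay without symmetry]{On the sharpness of logarithmic local energy decay without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outside any smooth obstacle, the local energy of waves decays at least like $(\log t)^{-s}$ with a loss of $s$ derivatives. We show that a single elliptic periodic ray makes the exponent sharp, in every dimension, provided that the geometry is real analytic near the ray and that its Floquet angles are Diophantine. No symmetry, integrability, or twist condition is assumed. The proof produces quasimodes of frequency $\tau$ with error $\exp(-\tau^{1-\epsilon})$, by combining an Agmon estimate in the transverse quantum number with a count of lattice points.
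\end{abstract}

\maketitle

\section{Introduction}

We prove that one stably trapped ray in a real analytic geometry can, by itself, reduce the decay of waves to an essentially logarithmic rate. Our starting point is the example of Datchev, Metcalfe, Shapiro, and Tohaneanu \cite{DMST}, in which a round boundary in a warped product creates stable trapping and logarithmic decay. We ask whether this rate is due to the stability or to the symmetry.

Let $(M,g)$ be a complete Riemannian manifold of dimension $n=d+1\ge2$ with smooth, possibly empty, boundary. We consider
\[
(\partial_t^2-\Delta_g)u=0,\qquad u|_{\partial M}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\]
Then $(u,\partial_tu)=e^{-itB}(u_0,u_1)$, where $B(u_0,u_1)=(iu_1,i\Delta_gu_0)$ is self-adjoint for the energy norm $\|\cdot\|_{\mathcal E}$. Put $\|Y\|_{D(B^s)}=\|Y\|_{\mathcal E}+\|B^sY\|_{\mathcal E}$. For a bounded, relatively open set $\cU\subset M$, the local energy and its best decay rate are
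\[
E_\cU[u](t)=\frac12\int_\cU|\partial_tu|^2+|\nabla_gu|^2\,dV,\qquad
\mathcal D_s(t)=\sup_{u_0,u_1}\frac{E^{1/2}_\cU[u](t)}{\|(u_0,u_1)\|_{D(B^s)}},
\]
where the data range over the smooth elements of $D(B^s)$ supported in $\cU$.

When $M$ is the connected exterior of a smooth compact obstacle in $\R^n$, Burq \cite{Burq} proved, for large $t$ and $\tau$, that
\begin{equation}\label{burq}
\mathcal D_s(t)\lesssim(\log t)^{-s},\qquad \|\chi R(\tau)\chi\|_{L^2\to L^2}\le e^{C\tau}.
\end{equation}
Here $R(\tau)$ is the outgoing resolvent and $\chi\in C_c^\infty(\R^n)$. He also showed that resonances $\lambda$ with large real part satisfy $|\Im\lambda|\ge e^{-C|\lambda|}$.

Matching lower bounds come from quasimodes with error $e^{-c\tau}$. These are known for elliptical cavities \cite{BCGLL}, Kerr--AdS space-times \cite{HS}, ultracompact stars \cite{Keir}, and the example of \cite{DMST}. In each case one separates variables to produce a potential barrier. Without symmetry there is no such barrier, and much less is known. An elliptic periodic ray carries quasimodes with error $O(\tau^{-\infty})$ \cite{BL,Ralston}, which only excludes polynomial decay. For analytic boundaries and under a twist condition, Cardoso and Popov \cite{CP}, following \cite{Popov}, quantized the KAM tori around the ray and obtained errors $\exp(-c\tau^{1/\varrho})$. Here $\varrho>1$ is a fixed Gevrey index dictated by small divisors. This leaves room for any rate between $(\log t)^{-s}$ and $(\log t)^{-\varrho s}$. We shall determine the exponent.

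Let $\gamma$ be a primitive periodic ray of length $L$. It may be a closed geodesic, or it may meet $\partial M$ transversally and reflect. We call $\gamma$ \emph{analytic} if $g$ and $\partial M$ are real analytic near it. We call it \emph{elliptic} if its linearized Poincar\'e map is symplectically conjugate to $z_j\mapsto e^{-i\alpha_j}z_j$ on $\mathbb C^d$, with $\alpha\in\R^d$. Set $\omega=(2\pi,\alpha)$. An elliptic ray is \emph{Diophantine} if, for some $\nu>0$ and all large $Q$,
\begin{equation}\label{dio}
|v\cdot\omega|\ge Q^{-\nu}\quad\text{for all }v\in\Z^n\text{ with }0<|v|\le Q.
\end{equation}
It is \emph{weakly Diophantine} if, for some $\nu$, this holds for an unbounded set of $Q$. Almost every $\alpha$ is Diophantine. When $n=2$, continued fractions show that $\gamma$ is weakly Diophantine whenever $\alpha/2\pi$ is irrational.

\begin{theorem}\label{DecayThm}
Let $\gamma\subset\cU$ be an analytic, elliptic, Diophantine periodic ray. Then for all $s\in\N$ and $\epsilon>0$,
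\[
\liminf_{t\to\infty}\,(\log t)^{s+\epsilon}\,\mathcal D_s(t)>0.
\]
If $\gamma$ is only weakly Diophantine, the same holds with $\limsup$.
\end{theorem}

By \eqref{burq}, it follows that $\mathcal D_s(t)=(\log t)^{-s+o(1)}$ outside every obstacle that has such a Diophantine ray. Our second theorem shows that the exponents in Burq's other two bounds are also sharp for each of these obstacles.

\begin{theorem}\label{ResThm}
Let $M$ be the connected exterior of a smooth compact obstacle in $\R^n$, with an analytic, elliptic, Diophantine periodic ray $\gamma$. Let $\chi=1$ near $\gamma$, and let $\epsilon>0$. For every large $X$ there is a real $\tau\approx X$ with
\[
\|\chi R(\tau)\chi\|_{L^2\to L^2}\ge\exp(X^{1-\epsilon}),
\]
and there are at least $X^{n-\epsilon}$ resonances with $\Re\lambda\approx X$ and $|\Im\lambda|\le\exp(-X^{1-\epsilon})$. If $\gamma$ is only weakly Diophantine, this holds for an unbounded set of $X$.
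\end{theorem}

Both results are consequences of the following construction.

\begin{theorem}\label{QuasiThm}
Let $\gamma\subset\cU$ be as in Theorem~\ref{DecayThm}, and let $\epsilon>0$. There is an $N$ with the following property. For every large $X$ (for an unbounded set of $X$ in the weakly Diophantine case) there are at least $X^{n-\epsilon}$ numbers $\tau\in[6X/L,13X/L]$, at mutual distances at least $X^{-N}$, and functions $\varphi_\tau\in H^2\cap H^1_0(M)$ supported in $\cU$, such that
\[
\|\varphi_\tau\|_{L^2}=1,\qquad\|(\Delta_g+\tau^2)\varphi_\tau\|_{L^2}\le\exp(-X^{1-\epsilon}).
\]
\end{theorem}

We do not know whether these bounds always hold with $X^{1-\epsilon}$ replaced by $cX$.

Apart from analyticity, the hypotheses involve only the linearized flow along $\gamma$. For example, take any two analytic concave mirrors in the plane that face each other at distance $l$, with radii of curvature $R_1,R_2$ on the axis. Then $\cos\alpha=2(1-l/R_1)(1-l/R_2)-1$, so the axis is weakly Diophantine for all but countably many $l$ in the stable range.

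The theorems also apply to deformations $\{x>x_0+f\}\subset\R\times\mathbb S^2$, $x_0<0$, of the domain in \cite{DMST}. For large $j$ the round boundary carries an equatorial ray with $j$ equal short sides. Let $f$ be any small analytic function on $\mathbb S^2$ such that, at each vertex, $f=df=0$ and the Hessian is $\operatorname{diag}(b_1,b_2)$ along and across the equator. The linearized bounce map has two blocks, with traces $2+c_1b_1$ and $2\cos(2\pi/j)+c_2b_2$, where $c_1c_2\ne0$. Hence the ray is Diophantine for almost all small $b_1,b_2$ with $c_1b_1<0$.

We now describe the proof. Where the transverse action is $O(X^{-\epsilon})$, a Birkhoff normal form of finite order diagonalizes the monodromy operator up to any power of $X^{-1}$. We do not try to make the remainder smaller. Instead we use analyticity to show that it decays exponentially away from the diagonal. Any shell of transverse quantum numbers that contains no resonant state then acts as a barrier. No invariant tori are needed, so it does not matter that they fail to separate phase space when $n\ge3$. The remaining danger is a chain of almost equal quasi-eigenvalues leading through every such shell, and we exclude this by an arithmetic argument.

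The weighted estimate is of Combes--Thomas type \cite{CT}. The separation of resonant sites is a familiar theme from \cite{CW,Bourgain}, and in \cite{GH} quasi-eigenvalues were separated for almost every member of a family of operators. To treat a single geometry, we use the method of Bombieri, Pila, and Wilkie \cite{BP,PW}, together with an auxiliary polynomial argument in the style of transcendence theory.

\section{Proof of Theorem~\ref{DecayThm} and Theorem~\ref{ResThm}: From quasimodes to slow decay}

We use Duhamel's formula as in \cite{HS,DMST}. Apply Theorem~\ref{QuasiThm} in a neighborhood of $\gamma$ whose closure lies in $\cU$. Let $Y=(\varphi_\tau,-i\tau\varphi_\tau)$ and $t_X=\exp(X^{1-\epsilon})$. Then $\|Y\|_{\mathcal E}\gtrsim X$ and $\|(B-\tau)Y\|_{\mathcal E}\lesssim t_X^{-1}$, so
\[
\|e^{-itB}Y-e^{-it\tau}Y\|_{\mathcal E}\lesssim|t|/t_X.
\]
Take $\vartheta\in C_c^\infty(\R)$ with integral one and support close to $0$, and use the data
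\[
Y'=\int\vartheta(t)e^{it\tau}e^{-itB}Y\,dt=\hat\vartheta(B-\tau)Y.
\]
They are smooth, and they are supported in $\cU$ by finite speed of propagation. Moreover $\|Y'\|_{D(B^s)}\lesssim X^s\|Y\|_{\mathcal E}$ and $\|Y'-Y\|_{\mathcal E}\lesssim t_X^{-1}$. Thus $\mathcal D_s(t)\gtrsim X^{-s}$ for $0\le t\le t_X$. Since $X=(\log t_X)^{1/(1-\epsilon)}$ and $\epsilon$ is arbitrary, Theorem~\ref{DecayThm} follows.

Outside an obstacle, $\varphi_\tau=-R(\tau)(\Delta+\tau^2)\varphi_\tau$ because $\varphi_\tau$ has compact support. This gives the resolvent bound. For the resonances we use the theorem of Tang--Zworski \cite{TZ} and Stefanov \cite{Stefanov}. It says that a sequence of normalized quasimodes with fixed compact support and errors at most $\beta(\tau)$, where $e^{-\tau}\le\beta(\tau)=O(\tau^{-\infty})$, forces for each $N'$ and all large $\tau$ a resonance with $|\Re\lambda-\tau|\le\tau^{-N'}$ and $|\Im\lambda|\le\tau^C\beta(\tau)$. For $N'>N$ the resonances attached to our frequencies are distinct. Decreasing $\epsilon$ absorbs the factor $\tau^C$ and proves Theorem~\ref{ResThm}.

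\section{Proof of Theorem~\ref{QuasiThm}: Tunneling through a nonresonant shell}

Fix $0<\epsilon<1/4$, and set
\[
\delta=X^{-\epsilon},\qquad\Lambda=\delta X.
\]
From now on $\lambda\approx X$ is real and $X$ is large. Constants are independent of $X$ and $\lambda$. A quantity is \emph{negligible} if it is $O(e^{-c\Lambda})$ for some $c>0$. For $k\in\N_0^d$ we write $|k|=\sum k_j$. The arithmetic input is the following.

\begin{proposition}\label{prop_count}
Let $\Phi(u,h)$ be a smooth real function near $0\in\R^d\times\R$ with $(\Phi,\partial_u\Phi)(0)=\omega/L$. Put
\[
K(m,k)=m\,\Phi(k/m,1/m),\qquad\cP=\{(m,k)\in\Z\times\N_0^d:\ X\le m\le2X,\ |k|\le\Lambda\}.
\]
For all $\eta,\nu>0$ there are $A$ and $N_0$ such that, if $X$ is large and \eqref{dio} holds with $Q=X^A$, then $K(\cP)$ contains at least $X^{-\eta}\#\cP$ numbers at mutual distances greater than $X^{-N_0}$.
\end{proposition}

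We postpone its proof to Section~\ref{sec_count} and first use it to construct the quasimodes.

\subsection{Coherent states and an Agmon estimate}
Let $\Gamma$ be a small analytic hypersurface orthogonal to $\gamma$ at an interior point. Choose analytic coordinates $y$ on $\Gamma$, centered at that point, in which the surface measure is $dy$. Rays near $\gamma$ are labelled by $(y,\xi)\in T^*\Gamma$, and the Poincar\'e map $\kappa$ is an analytic symplectic germ fixing $0$. Choose linear symplectic coordinates $(y',\xi')$ such that, with $z=(y'+i\xi')/\sqrt2$, we have $d\kappa(0)=\operatorname{diag}(e^{-i\alpha_j})$.

Let $h_k\in L^2(\R^d)$ be the orthonormal Hermite functions for these coordinates, with semiclassical parameter $1/\lambda$. That is, they are the metaplectic images of the standard ones. Put $\cN h_k=|k|h_k$, let $\cH_R$ be the span of the $h_k$ with $|k|\le R\Lambda$, and let $\Pi$ be the orthogonal projection onto $\cH_3$. The coherent states are
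\[
E_z=\sum_k\frac{(\lambda^{1/2}z)^k}{\sqrt{k!}}h_k=c\lambda^{d/4}e^{i\lambda\phi_0(y,z)},\qquad e_z=e^{-\lambda|z|^2/2}E_z,
\]
where $\phi_0$ is a holomorphic quadratic form. We have $e^{\sigma\cN}E_z=E_{e^\sigma z}$ and
\begin{equation}\label{gamma}
\Bigl(\frac\lambda\pi\Bigr)^d\int_{\lambda|z|^2\le t}\la h_k,e_z\ra e_z\,dz
=\Bigl(\int_0^t\frac{x^{|k|+d-1}e^{-x}}{(|k|+d-1)!}\,dx\Bigr)h_k.
\end{equation}
For $t=\infty$ this is a resolution of the identity. For $t=R\Lambda$ and fixed $R'<R<R''$, the factor on the right is negligibly close to $1$ if $|k|\le R'\Lambda$, and it is negligible if $|k|\ge R''\Lambda$.

Let $\varkappa$ be any real analytic symplectic germ fixing $0$ whose differential there is a diagonal unitary matrix. It has a unique holomorphic generating function $\psi$ with $\psi(0)=0$ and
\begin{equation}\label{gen}
\partial_1\psi(z,\bar w)=\bar z,\quad\partial_2\psi(z,\bar w)=w\qquad\text{when }w=\varkappa(z).
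\end{equation}
The quadratic part of $\psi$ is $(d\varkappa(0)z)\cdot\bar w$. Near $0$ we therefore have
\begin{equation}\label{gauss}
\Re\psi(z,\bar w)-\tfrac12|z|^2-\tfrac12|w|^2\le-\tfrac14|w-\varkappa(z)|^2,
\end{equation}
since by \eqref{gen} the left side vanishes to second order on the graph of $\varkappa$.

We say that an operator $T$ on $L^2(\R^d)$, with $\|T\|\le\lambda^C$, is \emph{analytic over $\varkappa$} if
\begin{enumerate}
\item[(a)] the holomorphic function $a_T(z,\bar w)=e^{-\lambda\psi(z,\bar w)}\la TE_z,E_w\ra$ is bounded on a fixed neighborhood of $0$;
\item[(b)] for every $r>0$ there is a fixed neighborhood of $z=0$ on which $\int_{|w|>r}|\la Te_z,e_w\ra|^2dw=O(e^{-c\lambda})$.
\end{enumerate}
Errors $O(e^{-c\lambda})$ do not affect (a), since the neighborhood may be shrunk. A \emph{Gaussian family over $\varkappa$} is a family
\[
\tilde E_z=\lambda^{d/4}\chi(y)e^{i\lambda\phi(y,z)}a(y,z)+O_{L^2}(e^{-c\lambda}),\qquad z\text{ near }0.
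\]
Here $\chi$ is a cutoff equal to $1$ near $0$, the functions $\phi$ and $a$ are holomorphic, $a$ is bounded, and $\phi$ is independent of $\lambda$ with $\phi(0,0)=0$. Writing $(y_*,\xi_*)$ for the point $\varkappa(z)$, we require that $\Im\phi+|z|^2/2\approx|y-y_*|^2$ and $\partial_y\phi(y_*,z)=\xi_*$. Finally, set
\[
\|T\|_\sigma=\|e^{\sigma\cN}\Pi T\Pi e^{-\sigma\cN}\|.
\]
Parts (i)--(iii) of the next lemma are standard facts from \cite{Sj}. Part (iv) is our Agmon estimate.

\begin{lemma}\label{lemma_calculus}
\emph{(i)} If $\|T\|\le\lambda^C$ and $TE_z$ is a Gaussian family over $\varkappa$, then $T$ is analytic over $\varkappa$.

\emph{(ii)} If $T_j$ is analytic over $\varkappa_j$, then $T_2T_1$ is analytic over $\varkappa_2\circ\varkappa_1$, and $a_{T_2T_1}(0)=a_{T_2}(0)a_{T_1}(0)+O(1/\lambda)$.

\emph{(iii)} If $T$ is analytic and $R<R'$, then $T$ maps $\cH_R$ into $\cH_{R'}$ up to a negligible error.

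\emph{(iv)} Suppose that $T$ is analytic over $\varkappa$ and that $\varkappa(e^{i\theta}z)=e^{i\theta}\varkappa(z)+O(|z|^\ell)$ for all real $\theta$, where $\ell\ge2/\epsilon$. Then for $0\le\sigma\le2\delta$,
\[
\|T\|_\sigma\lesssim\sup_{|z|,|w|\le C\delta^{1/2}}|a_T(z,\bar w)|+e^{-c\Lambda}.
\]
\end{lemma}

\begin{proof}
(i) By the saddle point method \cite[Chapter 2]{Sj}, $\la\tilde E_z,E_w\ra$ is $e^{\lambda\psi}$ times a bounded function, where $\psi(z,\bar w)$ is the critical value of the exponent. We have $\Re\psi\le(|z|^2+|w|^2)/2$, with equality when $w=\varkappa(z)$, since then the critical point is real. Differentiating at these maxima gives \eqref{gen}, so (a) holds. For small $z$, the function $\tilde E_z$ is exponentially small outside any given neighborhood of $0$. A shift of contour shows the same for its semiclassical Fourier transform, and (b) follows.

(ii) We write
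\[
\la T_2T_1E_z,E_w\ra=\Bigl(\frac\lambda\pi\Bigr)^d\int\la T_1E_z,E_u\ra\la T_2E_u,E_w\ra e^{-\lambda|u|^2}du.
\]
By (b) we may restrict to a small ball. The exponent there is $\lambda$ times $\psi_1(z,\bar u)-u\cdot\bar u+\psi_2(u,\bar w)$, which equals $-|u|^2+O(|u|^3)$ when $z=w=0$. Regard $u$ and $\bar u$ as independent variables, and translate the contour so that it passes through the critical point. For small $z,w$ the boundary contribution is exponentially small. The critical value generates $\varkappa_2\circ\varkappa_1$, and Laplace's method gives (a) and the formula at $0$. For (b), write $T_1e_z$, up to $O(e^{-c\lambda})$, as a superposition of $e_u$ with $u$ small, and apply (b) for $T_2$.

(iii) This follows from \eqref{gamma}, \eqref{gauss}, and (b), because $|\varkappa(z)|=|z|+O(|z|^2)$.

(iv) The function $\psi(e^{i\theta}z,e^{-i\theta}\bar w)$ generates the conjugate of $\varkappa$ by a rotation. Hence each monomial of degree at most $\ell$ in $\psi$ has the same degree in $z$ as in $\bar w$. For $|z|,|w|\lesssim\delta^{1/2}$ this gives
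\begin{equation}\label{rot}
\lambda\,|\psi(e^{-\sigma}z,e^\sigma\bar w)-\psi(z,\bar w)|\lesssim X\delta^{\ell/2}\le1.
\end{equation}
Expand $f,f'\in\cH_3$ by \eqref{gamma} with $t=4\Lambda$. The errors lie in $\cH_3$, where $\|e^{\pm\sigma\cN}\|\le e^{6\delta\Lambda}$, so they stay negligible after the weights are applied. Thus $\la Te^{-\sigma\cN}f,e^{\sigma\cN}f'\ra$ equals, up to a negligible error,
\[
\Bigl(\frac\lambda\pi\Bigr)^{2d}\iint\la f,e_z\ra\overline{\la f',e_w\ra}\,\la TE_{e^{-\sigma}z},E_{e^\sigma w}\ra\,e^{-\lambda(|z|^2+|w|^2)/2}\,dz\,dw,
\]
integrated over $\lambda|z|^2,\lambda|w|^2\le4\Lambda$. By \eqref{gauss} and \eqref{rot}, the product of the last two factors is at most $C\sup|a_T|\,e^{-\lambda|w-\varkappa(z)|^2/4}$. Schur's test completes the proof.
\end{proof}

\subsection{The monodromy operator}
We use the analytic WKB construction \cite[Theorem 9.3]{Sj}. See \cite[Sections 2 and 4]{KLS} for the construction along a whole segment and with parameters. It can be stated as follows. Take a geodesic segment of an analytic metric and an analytic hypersurface transversal to it at its initial point. Prescribe there data $e^{i\tau\phi}a$, where $a$ is a classical analytic symbol and $\phi$ is holomorphic, with differential matching the segment and positive imaginary Hessian. Then $\phi$ extends to a holomorphic solution of the eikonal equation near the whole segment, with positive imaginary Hessian in the transversal directions. The transport equations have a solution $\sum a_j\tau^{-j}$ with $|a_j|\le C^{j+1}j^j$. Holomorphic dependence on parameters is preserved.

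Let $\tau=\lambda+\zeta$, where $\zeta\in\mathbb C$ and $|\zeta|\le1$. We start on $\Gamma$ with the data $E_z=c\lambda^{d/4}e^{i\tau\phi_0}e^{-i\zeta\phi_0}$ and follow $\gamma$ once around, using a separate thin tube for each segment. At each reflection the new data are minus the trace of the incoming wave. We truncate all amplitudes at $j\approx\lambda/C'$. This gives a beam $U_z$, holomorphic in $\zeta$ and in $z$ near $0$, which satisfies the Dirichlet condition at each reflection and obeys
\[
|U_z|\lesssim\lambda^{d/4}e^{\lambda|z|^2/2-c\lambda\operatorname{dist}(\cdot,\gamma_z)^2},\qquad(\Delta_g+\tau^2)U_z=O(e^{-c\lambda})
\]
in each tube. Here $\gamma_z$ is the ray labelled by $z$. Derivatives obey the same bounds with additional powers of $\lambda$.

Denote by $U_z^-$ and $U_z^+$ the pieces of the beam at the initial and final crossings of $\Gamma$. We cut off traces on $\Gamma$ and regard them as elements of $L^2(\R^d)$. For a small fixed $r_0$, define
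\[
Uf=\Bigl(\frac\lambda\pi\Bigr)^d\int_{|z|<r_0}\la f,E_z\ra U_z\,e^{-\lambda|z|^2}dz,\qquad\cM_\zeta f=e^{-i\tau L}U^+f|_\Gamma.
\]
Expand $U_z$ in its Taylor series, and use \eqref{gamma} and Cauchy's estimates. This shows that $UE_z=U_z+O(e^{-c\lambda})$ for $|z|\ll r_0$. Hence $\cM_\zeta E_z$ is a Gaussian family over $\kappa$, and $\cM_\zeta$ is analytic over $\kappa$, uniformly in $\zeta$. Its leading amplitude at $y=z=0$ does not depend on $\zeta$, so
\begin{equation}\label{zeta}
a_{\cM_\zeta}(0)=a_{\cM_0}(0)+O(1/\lambda).
\end{equation}

\begin{lemma}\label{lemma_glue}
Let $\beta=\exp(-X^{1-3\epsilon})$. Suppose that $\|f\|\approx1$, that $f\in\cH_3$ up to a negligible error, and that $\|(e^{i\tau L}\cM_\zeta-1)f\|\le\beta$. Then there is $\varphi\in H^2\cap H^1_0(M)$, supported in $\cU$, with $\|\varphi\|=1$ and $\|(\Delta_g+\tau^2)\varphi\|\le\beta^{1/3}$.
\end{lemma}

\begin{proof}
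The jump $u=U^+f-U^-f$ has trace $O(\beta)$ on $\Gamma$. We claim that its normal derivative is $O(\lambda^C\beta)$ in $L^2$.

Let $V_w$ be the beam near $\Gamma$ with trace $\overline{E_w}$ that crosses $\Gamma$ in the same direction as $\gamma$. By Green's formula,
\[
\int_\Gamma V_w\,\dn U_z^\pm-U_z^\pm\,\dn V_w
\]
changes by $O(e^{-c\lambda})$ when $\Gamma$ is tilted by a small fixed angle about its center. On the tilted hypersurface, for $z=w=0$, the sum of the two phases has nonzero gradient at the center and positive imaginary part elsewhere. A shift of contour shows that the integral is $O(e^{-c\lambda})$ for $|z|,|w|\le r_1$, with $r_1$ fixed. Therefore $\la\dn u,e_w\ra=O(\lambda^C\beta)$ for $|w|\le r_1$. We take $r_0\ll r_1$. Up to constant phases, the functions $\lambda^{-1}\dn U_z^\pm|_\Gamma$ are Gaussian families, so the region $|w|>r_1$ contributes $O(e^{-c\lambda})$ to $\|\dn u\|$, as in Lemma~\ref{lemma_calculus}(i). This proves the claim.

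Interpolating with the polynomial bounds in $H^3$, we find that both Cauchy data of $u$ are $O(\lambda^C\beta^{1/2})$ in $H^{3/2}$. Now restrict each piece of $Uf$ to the part of its tube between its two end hypersurfaces, cut it off laterally, and add the pieces. Remove the jump across $\Gamma$, and the exponentially small boundary trace, by subtracting extensions given by the trace theorem. The result lies in $H^2\cap H^1_0$ and solves the equation up to $O(\lambda^C\beta^{1/2})$.

To bound its norm from below, microlocalize near a point of the lift of $\gamma$ just after $\Gamma$. Since $\gamma$ is primitive, only the first piece contributes there. Its restrictions to nearby cross sections are elliptic Fourier integral operators of order zero applied to $f$, so the norm is $\gtrsim1$. It remains to normalize.
\end{proof}

\subsection{The normal form}
Microlocally near $0$ and modulo $O(\lambda^{-\infty})$, the operator $\cM_0$ is the monodromy operator of geometric optics. It is a classical elliptic Fourier integral operator of order zero that quantizes $\kappa$, and by Green's formula it preserves the positive flux form of the waves it propagates (compare \cite{SZ,CP}).

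The components of $\omega$ are rationally independent, so the quantum Birkhoff normal form of Iantchenko and Sj\"ostrand \cite[Sections 3 and 4]{IS} applies. It provides a classical elliptic Fourier integral operator $F_\infty$ of order zero, whose canonical transformation is tangent to the identity at $0$, and a smooth function
\[
G(I,h)=\alpha\cdot I+c_0h+O(|I|^2+h^2),
\]
with the following property. The operators $F_\infty^{-1}\cM_0F_\infty$ and $h_k\mapsto e^{-i\lambda G(k/\lambda,1/\lambda)}h_k$ have phases and amplitudes that agree to infinite order at the origin and at $1/\lambda=0$. Conservation of the flux of $F_\infty h_k$, for each fixed $k$, shows that the Taylor series of $G$ is real. We therefore take $G$ real, and define
\[
\Theta(k,\lambda)=\lambda L-\lambda G(k/\lambda,1/\lambda),\qquad\mu h_k=\mu_kh_k,\quad\mu_k=e^{i\Theta(k,\lambda)}.
\]

Both $F_\infty$ and its microlocal inverse have the form
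\[
f\mapsto\Bigl(\frac\lambda{2\pi}\Bigr)^d\iint e^{i\lambda(S(y,\xi)-\tilde y\cdot\xi)}b(y,\xi,1/\lambda)\chi(y)\chi(\xi)f(\tilde y)\,d\tilde y\,d\xi,
\]
where $S=y\cdot\xi+O(|(y,\xi)|^3)$ is real. Let $F$ and $F'$, respectively, be obtained by replacing $S$ and $b$ by their Taylor polynomials of degree $\ell$ in all variables, and shrinking the cutoffs. These operators are uniformly bounded. By the saddle point method in $\xi$, they map $E_z$ to Gaussian families, so they are analytic. Put
\[
T(\zeta)=F'(e^{i\tau L}\cM_\zeta-1)F.
\]

\begin{lemma}\label{lemma_nf}
Given $N$, if $\ell$ is large enough then $F$ and $F'$ are uniformly bounded below on $\cH_3$, and on that space
\[
\Pi T(\zeta)\Pi=e^{i\zeta L}\mu-1+Z(\zeta),\qquad\|Z(\zeta)\|_0+\|Z(\zeta)\|_\delta\lesssim X^{-N}+\delta^{1/2}|\zeta|.
\]
\end{lemma}

\begin{proof}
Up to $O(X^{-\infty})$, the elements of $\cH_3$ and their images under the above operators are localized within $O(\delta^{1/2})$ of the origin in phase space. On such functions, changing a phase or an amplitude by terms of order $\ell$ changes the result by $O(X^{C}\delta^{\ell/2})$, with $C$ independent of $\ell$. So for large $\ell$ the operators
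\[
\Pi(e^{i\lambda L}F'\cM_0F-\mu)\Pi,\qquad\Pi(F'F-1)\Pi,\qquad\Pi(FF'-1)\Pi
\]
have norm $O(X^{-2N})$. The last two give the lower bounds.

The canonical transformations of $F'\cM_\zeta F$ and $F'F$ commute with rotations up to $O(|z|^\ell)$. By Lemma~\ref{lemma_calculus}(ii) and (iv), the first two operators above are therefore $O(1)$ in $\|\cdot\|_{2\delta}$. By the three lines theorem they are $O(X^{-N})$ in $\|\cdot\|_\delta$.

It remains to estimate $F'(\cM_\zeta-\cM_0)F$. Its amplitude is bounded and holomorphic in $(z,\bar w,\zeta)$, and it vanishes at $\zeta=0$. By \eqref{zeta} and Lemma~\ref{lemma_calculus}(ii), it is $O(1/\lambda)$ at $z=w=0$. Schwarz's lemma bounds it by $C|\zeta|(|z|+|w|+1/\lambda)$, and we apply Lemma~\ref{lemma_calculus}(iv) once more.
\end{proof}

\subsection{Construction of the quasimodes}
For $|k|\le3\Lambda$ we have $\partial_\lambda\Theta=L+O(\delta)$. Divide the equation $\Theta(k,\lambda)=2\pi m$ by $m$ and apply the implicit function theorem. The solution is $\lambda=K(m,k)=m\Phi(k/m,1/m)$, where $\Phi$ is as in Proposition~\ref{prop_count}.

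We apply that proposition with $\eta=\epsilon/4$. Its hypothesis holds for all large $X$ in the Diophantine case, and for an unbounded set of $X$ in the weakly Diophantine case. Let $\lambda$ be one of the separated values that it provides, and put $\rho=X^{-N_0-1}$.

Call $k$ \emph{singular} if $|k|\le3\Lambda$ and $|\mu_k-1|\le\rho$. In that case $|K(m,k)-\lambda|\lesssim\rho$ for some integer $m\approx X$. There are $O(\#\cP)$ pairs $(m,k)$ in this range, and each can serve at most one of the separated values. Hence for at least half of these values there are only $O(X^{\epsilon/4})$ singular indices. Fix such a $\lambda$. By construction $\mu_{k_0}=1$ for some $|k_0|\le\Lambda$. By the pigeonhole principle there is a shell
\[
k_-<|k|\le k_+,\qquad\Lambda\le k_-<k_+\le2\Lambda,\qquad k_+-k_-\gtrsim\Lambda X^{-\epsilon/4},
\]
that contains no singular index. Let $P$ be the projection onto $\{|k|\le k_+\}$, and let $P'$ be the projection onto the shell.

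Apply Lemma~\ref{lemma_nf} with $N=N_0+2$. For $|\zeta|\le\rho/(4L)$ we get
\begin{equation}\label{Zbound}
\|Z(\zeta)\|_0+\|Z(\zeta)\|_\delta\lesssim\rho X^{-\epsilon/2},
\end{equation}
while $|e^{i\zeta L}\mu_k-1|\ge\rho/2$ if $k$ is not singular. Since there are $O(X^{\epsilon/4})$ singular indices, we can choose a radius $t\in[\rho/(8L),\rho/(4L)]$ such that
\[
|e^{i\zeta L}\mu_k-1|\gtrsim\rho X^{-\epsilon/4}\qquad\text{for }|\zeta|=t\text{ and all }|k|\le k_+.
\]
By \eqref{Zbound}, the determinant of $e^{i\zeta L}\mu-1+\theta PZ(\zeta)$ on the range of $P$ has no zero on this circle for any $\theta\in[0,1]$. For $\theta=0$ it vanishes at $\zeta=0$. The argument principle now yields $\zeta$ with $|\zeta|<t$, and a unit vector $f_0=Pf_0$, such that
\[
PT(\zeta)f_0=0.
\]

Let $W=e^{\delta(\cN-k_-)}$. Applying $WP'$ to the last equation gives
\[
\tfrac12\rho\,\|WP'f_0\|\le\|Z\|_\delta\|Wf_0\|\le\|Z\|_\delta\bigl(1+\|WP'f_0\|\bigr).
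\]
By \eqref{Zbound} the last term can be absorbed, so $\|Wf_0\|\le2$. Consequently
\[
\|(\Pi-P)T(\zeta)f_0\|=\|(\Pi-P)Zf_0\|\le2e^{-\delta(k_+-k_-)}\|Z\|_\delta\le\exp(-cX^{1-9\epsilon/4}).
\]
Since $f_0\in\cH_2$, Lemma~\ref{lemma_calculus}(iii) shows that $(1-\Pi)T(\zeta)f_0$ is negligible. It also shows that $f=Ff_0$ and $(e^{i\tau L}\cM_\zeta-1)f$ lie in $\cH_3$ up to negligible errors. As $F$ and $F'$ are bounded below there, $f$ satisfies the hypotheses of Lemma~\ref{lemma_glue}.

Let $\varphi$ be the resulting quasimode. Pairing its equation with $\varphi$ gives $|\Im\tau^2|\le\beta^{1/3}$. So we may replace $\tau$ by the real number $(\Re\tau^2)^{1/2}=\lambda+O(\rho)$, and the error is then at most $2\beta^{1/3}\le\exp(-X^{1-4\epsilon})$. The frequencies obtained in this way lie in $[6X/L,13X/L]$ and are $\rho$-separated, and their number is $\gtrsim X^{n-d\epsilon-\epsilon/4}$. Since $\epsilon$ is arbitrary, Theorem~\ref{QuasiThm} follows.

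\section{Proof of Proposition~\ref{prop_count}: Separating the quasi-eigenvalues}\label{sec_count}

We have $\nabla K(m,k)=\Omega(k/m,1/m)$, where $\Omega$ is smooth and $\Omega(0)=\omega/L$. Given $H,N_1\ge1$, call a point $p\in\cP$ \emph{resonant} if
\[
|v\cdot\nabla K(p)|\le X^{-N_1}\quad\text{for some }v\in\Z^n\text{ with }0<|v|\le X^H.
\]
We shall show that few nonresonant points can share a value of $K$, and that a positive proportion of all points are nonresonant.

\begin{lemma}\label{lemma_few}
For every $\eta>0$ there is an $H$, and then for every $N_1$ there is an $N_0$, such that the following holds. For large $X$ and any $\lambda\in\R$, at most $X^\eta$ nonresonant points satisfy $|K(p)-\lambda|\le X^{-N_0}$.
\end{lemma}

\begin{lemma}\label{lemma_many}
Given $H$ and $\nu$, put $A=2nH$. There are $J$ and $N_1$ such that, if $X$ is large and \eqref{dio} holds with $Q=X^A$, then any $J$ consecutive points $(m+1,k),\dots,(m+J,k)$ of $\cP$ include a nonresonant one.
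\end{lemma}

To deduce the proposition, take $H$ from Lemma~\ref{lemma_few} with $\eta/2$ in place of $\eta$. Then take $A,J,N_1$ from Lemma~\ref{lemma_many}, and finally $N_0$ from Lemma~\ref{lemma_few}. There are at least $\#\cP/(2J)$ nonresonant points. A maximal $X^{-N_0}$-separated set of their values therefore has at least $X^{-\eta/2}\#\cP/(2J)$ elements, as required.

\subsection{Proof of Lemma~\ref{lemma_few}}
We use the algebraic lemma of Yomdin and Gromov \cite{Gromov,PW,Burguet}. It states that a semialgebraic subset of $[-1,1]^l$ of dimension less than $l$ is covered by the images of $C$ maps from $(0,1)^{l-1}$ whose derivatives up to order $r$ are bounded by $1$. The constant $C$ depends only on $l$, $r$, and the complexity of the set, meaning the number and degrees of the polynomials that define it.

The following consequence is a form of the Bombieri--Pila lemma. See \cite{Wilkie} for the pigeonhole approach and \cite{Habegger} for points near a set.

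\begin{lemma}\label{lemma_BP}
Let $l\ge1$ and $\eta'>0$, and let $D$ be a sufficiently large integer, depending only on $l$ and $\eta'$. Let $Y\subset[-3X,3X]^l$ be semialgebraic of dimension less than $l$. For large $X$, the integer points within $X^{-2D-1}$ of $Y$ lie in the zero sets of $O(X^{\eta'})$ nonzero integer polynomials with degree at most $D$ and coefficients bounded by $X^D$. The implicit constant depends on $Y$ only through its complexity.
\end{lemma}

\begin{proof}
Parametrize $Y/(3X)$ with $r=\lceil l(2D+1)/\eta'\rceil$, and divide the domain of each map $\phi$ into cubes of side at most $X^{-\eta'/l}$. There are $O(X^{\eta'})$ cubes in all. Fix one of them.

There are at least $X^{D^{l+1}/l!}$ polynomials $f$ of degree at most $D$ with integer coefficients in $[0,X^D]$. For each of them, $f(3X\phi)$ has $C^r$ norm $O(X^{2D})$, and it has at most $r^{l-1}$ Taylor coefficients of order less than $r$ at the center of the cube. For large $D$ we have $D^{l+1}/l!>(2D+2)r^{l-1}$. So for two of the polynomials, all of these coefficients agree to within $1/X$.

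By Taylor's formula and the choice of $r$, the difference of these two polynomials is $O(1/X)$ on the image of the cube under $3X\phi$. Its gradient is $O(X^{2D})$, so it has modulus less than $1$ within $X^{-2D-1}$ of that image. It therefore vanishes at the integer points there.
\end{proof}

Put $\eta'=\eta/(2n)$, choose $D$ so that Lemma~\ref{lemma_BP} holds for all $l\le n$, and set
\[
H=2nD,\qquad N_2=N_1+2H,\qquad N_0=2N_2+2D+2.
\]
Replacing $\Phi$ by a Taylor polynomial of high degree gives a rational function $\tilde K$ such that $K-\tilde K=O(X^{-N_0})$ in $C^2$ within unit distance of $\cP$. Let $\mathcal S_0$ be the set of points to be counted. For $i=1,\dots,n$ we shall construct a set $\mathcal S_i\subset\mathcal S_{i-1}$ and an integer polynomial $f_i$, with degree at most $D$ and coefficients $O(X^D)$, such that
\begin{enumerate}
\item[(1)] $\#\mathcal S_i\gtrsim X^{-\eta'}\#\mathcal S_{i-1}$;
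\item[(2)] at each point of $\mathcal S_i$, the polynomials $f_1,\dots,f_i$ vanish and have linearly independent gradients.
\end{enumerate}
By B\'ezout's theorem $\#\mathcal S_n\le D^n$. Hence $\#\mathcal S_0\lesssim X^{\eta/2}$, which will prove the lemma.

Suppose that the construction has reached $i$, where $0\le i<n$, and let $p\in\mathcal S_i$. The gradients $\nabla f_j(p)$, $j\le i$, are independent integer vectors of size $O(X^{2D})$. By Cramer's rule they are all orthogonal to some $v\in\Z^n$ with $0<|v|\le X^H$. Since $p$ is nonresonant, $\nabla K(p)$ is at distance at least $X^{-N_1-H}$ from their span. Their Gram determinant is a positive integer, so the least singular value of the differential of $(f_1,\dots,f_i,\tilde K)$ at $p$ is $\gtrsim X^{-N_2}$.

The second derivatives of this map are $O(X^{2D})$, and its value at $p$ is $(0,\lambda)+O(X^{-N_0})$. By the inverse function theorem, $p$ lies within $CX^{N_2-N_0}\le X^{-2D-1}$ of the set $Y$ of regular solutions in $[-3X,3X]^n$ of
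\[
f_1=\dots=f_i=0,\qquad\tilde K=\lambda.
\]
This set is semialgebraic of dimension $n-i-1$, and its complexity is bounded independently of $X$ and $\lambda$.

Pass to a fixed proportion of $\mathcal S_i$ on which the same $i\times i$ minor of $(\nabla f_1,\dots,\nabla f_i)$ is nonzero. Let $x'$ denote the $n-i$ coordinates not used in that minor. Apply Lemma~\ref{lemma_BP} to the projection of $Y$ to these coordinates. We obtain a nonzero polynomial $f(x')$ that vanishes on a proportion $\gtrsim X^{-\eta'}$ of the points.

At each zero of $f$, some derivative $\partial^af$ (possibly $f$ itself) vanishes and has nonzero gradient. Pass again to a fixed proportion, so that $a$ is the same at all points. Call the resulting set $\mathcal S_{i+1}$, and put $f_{i+1}=\partial^af$. Since $f_{i+1}$ depends only on $x'$, its gradient is independent of the previous ones. This completes the induction.\qed

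\subsection{Proof of Lemma~\ref{lemma_many}}
We shall interpolate the resonances by a polynomial and then extrapolate to $m=\infty$, where they contradict \eqref{dio}. Put $b=A\nu+1$ and $r=\lceil(A+b)/\epsilon\rceil$, and define integers $q_1>\dots>q_{n+1}=1$ by
\[
q_{i-1}=2nq_i+r+\lceil(n+1)A+b\rceil.
\]
Take $J=2nq_1$ and $N_1=q_1$. Write $\omega(j)=\nabla K(m+j,k)$, and suppose that for each $j=1,\dots,J$ there is $v_j\in\Z^n$ with $0<|v_j|\le X^H$ and $|v_j\cdot\omega(j)|\le X^{-N_1}$.

Let $q$ be one of the $q_i$. We seek a nonzero polynomial $V$ in one variable, with coefficients in $\Z^n$ and degree at most $(2n-1)q$, such that $V(j)$ is a multiple of $v_j$ for $1\le j\le2nq$. These are $2n(n-1)q$ linear equations, with integer coefficients $O(X^H)$, in more than $n(2n-1)q$ unknowns. Siegel's lemma states that $e$ homogeneous equations in $u>e$ unknowns, with integer coefficients bounded by $C$, have a nonzero integer solution bounded by $(uC)^{e/(u-e)}$. Here $e/(u-e)\le2(n-1)$, so there is a solution whose coefficient vectors have norm at most $X^A$.

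At $j=1,\dots,2nq$ we have $|V(j)\cdot\omega(j)|\lesssim X^{A-N_1}$. The derivative of order $a$ of $\omega(j)$ is $O(X^{-a})$. Since $\deg V\le(2n-1)q$, the derivative of order $2nq$ of $V(j)\cdot\omega(j)$ is $O(X^{A-q})$ on bounded intervals. Write $V_i$ for the polynomial obtained with $q=q_i$. Lagrange interpolation gives
\begin{equation}\label{first}
|V_i(j)\cdot\omega(j)|\lesssim X^{A-q_i}\quad\text{for $j$ in any fixed bounded interval.}
\end{equation}

We next improve \eqref{first} for one of the $V_i$ without raising its degree. The $n+1$ vectors $V_1,\dots,V_{n+1}$ are linearly dependent over the field of rational functions. Let $V_i$, $i\ge2$, be the first one that lies in the span of its predecessors. Some maximal minor of $(V_1,\dots,V_{i-1})$ is a nonzero integer polynomial of bounded degree. So there are $p=2nq_i+r$ positive integers $j$, of bounded size, at which this minor has modulus at least $1$. At these integers, Cramer's rule expresses $V_i(j)$ through $V_1(j),\dots,V_{i-1}(j)$ with coefficients $O(X^{nA})$. Thus \eqref{first} yields
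\begin{equation}\label{second}
|V_i(j)\cdot\omega(j)|\lesssim X^{(n+1)A-q_{i-1}}\le X^{-p-b}.
\end{equation}

Let $D\le2nq_i$ be the degree of $V_i$, and let $v\ne0$ be its leading coefficient. For $0\le x\le1$ define
\[
f(x)=\Bigl(\frac xm\Bigr)^DV_i\Bigl(\frac{m(1-x)}x\Bigr)\cdot\Omega\Bigl(\frac{xk}m,\frac xm\Bigr).
\]
The factor in front of $\Omega$ is a polynomial in $x$ of degree at most $D$, with coefficients $O(X^A)$, and it equals $v$ at $x=0$. Each derivative that falls on $\Omega$ gains a factor $O(\delta)$. Hence
\[
\sup_{[0,1]}|f^{(p)}|\lesssim X^A\delta^{p-D}\le X^{-b}.
\]
By \eqref{second}, $f=O(X^{-p-b})$ at the $p$ points $x=m/(m+j)$, whose mutual distances are $\gtrsim1/X$. Lagrange interpolation at these points gives
\[
L^{-1}|v\cdot\omega|=|f(0)|\lesssim X^{-b}=X^{-A\nu-1}.
\]
Since $0<|v|\le X^A$, this contradicts \eqref{dio} for large $X$.\qed

\end{document}
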